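\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}{d_{\rm TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}

\title{Optimal Robust Estimation for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
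\maketitle

\begin{abstract}
We determine how accurately the parameter $p$ of an Erd\H{o}s-R\'enyi graph on $n$ nodes can be estimated after an adversary rewires a $\gamma$ fraction of the nodes. For $\gamma$ bounded away from $1/2$, we give a polynomial-time algorithm with error $O(\sqrt{p(1-p)}/n+1/n^2+\gamma\sqrt{p(1-p)/n}+\gamma/n)$, which is optimal up to a constant. This removes the logarithmic factors from the bounds of Acharya et al.\ and of Chen et al., and answers a question of the latter. We also find the minimax error, up to universal constants, for all $\gamma<1/2$ and all small failure probabilities. Finally, assuming the planted clique conjecture, we show that efficient algorithms cannot attain this error as $\gamma\to1/2$, and that for dense graphs ours is essentially the best among them.
\end{abstract}

\section{Introduction}

A few participants in a network can distort its statistics considerably, since each of them affects the degree of everyone else. Acharya, Jain, Kamath, Suresh, and Zhang~\cite{AJKSZ} proposed to study this effect in the simplest random graph model.

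\begin{definition}[Erd\H{o}s-R\'enyi graphs]
A sample from $G(n,p)$ is a graph on $[n]=\{1,\dots,n\}$ in which the pairs of nodes are joined independently, each with probability $p$.
\end{definition}

They showed how to estimate $p$ in the presence of corrupted nodes, with error within logarithmic factors of a lower bound. Chen, Ding, Hua, and Tiegel~\cite{CDHT} reduced these factors, and asked whether those that remain are necessary, at least for polynomial-time algorithms. We show that they are not.

\subsection{Problem Setup}

Let $G\sim G(n,p)$. A \emph{$\gamma$-omniscient adversary} sees $p$ and $G$, selects a set $B$ of at most $\gamma n$ nodes, and changes the edges touching $B$ as it likes. The estimator receives the resulting graph and returns $\hat p\in[0,1]$. All our theorems concern this adversary, which may be randomized. We assume that $n\ge4$, that $\gamma<1/2$, and that $\gamma n$ is an integer. The failure probability is denoted by $\delta$, and throughout
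\[
\sigma=\sqrt{p(1-p)},\qquad \ve=1-2\gamma,\qquad u=\ln(1/\delta).
\]

\subsection{Results}

For $\gamma<1/60$, the main theorem of~\cite{AJKSZ} gives, in time $\tilde O(\gamma n^3+n^2)$ and with probability $1-10n^{-2}$, an error of order
\begin{equation}\label{eq:old}
\frac{\sigma\sqrt{\ln n}}{n}+\frac{\gamma\sigma\sqrt{\ln(1/\gamma)}}{\sqrt n}+\frac{\gamma\ln n}{n}.
\end{equation}
The best previous bound, due to~\cite{CDHT}, assumes $np=\Omega(1)$ and holds in polynomial time for all $\gamma<1/2$, with probability $1-1/\mathrm{poly}(n)$. It is of order
\begin{equation}\label{eq:sota}
\frac{\sqrt{p\ln n}}{n}+\frac{\gamma\sqrt{p\ln(1/\gamma)}}{\ve^4\sqrt n}+\frac{\gamma\ln(1/\gamma)}{\ve^2n}.
\end{equation}

\subsubsection{An Efficient Algorithm with Optimal Error}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time estimator, which is given neither $\gamma$ nor $\delta$, such that for all $p\in[0,1]$, $\gamma<1/2$ and $\delta\in[e^{-n},1/2]$, with probability at least $1-\delta$,
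\[
|\hat p-p|\le C\left(\frac{\sigma\sqrt u}{n}+\frac{u}{n^2}+\frac{\gamma\sigma}{\ve\sqrt n}+\frac{\gamma}{\ve^2n}\right),
\]
where $C$ is a universal constant.
\end{theorem}

The first two terms are the error of the empirical density of an uncorrupted graph. The last two are the price of robustness. Compared with~\eqref{eq:sota}, both logarithms in $1/\gamma$ disappear, $\ve^{-4}$ becomes $\ve^{-1}$, and there is no restriction on $p$.

This estimator solves semidefinite programs. A variant runs as fast as the algorithm of~\cite{AJKSZ} and is optimal when $n\sigma^2\ge\ln n$. With $\delta=n^{-2}$, its error is never larger in order than~\eqref{eq:old}.

\begin{theorem}\label{thm:fast}
Given $\gamma\in[1/n,1/60]$, one can compute in time $\tilde O(\gamma n^3)$ an estimate such that for all $\delta\le1/2$, with probability at least $1-\delta-7n^{-2}$,
\[
|\hat p-p|\le C\left(\frac{\sigma\sqrt u}{n}+\frac{u}{n^2}+\frac{\gamma\sigma}{\sqrt n}+\frac{\gamma\sqrt{\ln n}}{n}\right).
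\]
\end{theorem}

\subsubsection{The Minimax Rate}

Put $k=\ve n$ and $L=\ln(e/\ve)$, and define
\[
\cR(p)=\min\left\{1,\ \frac{\sigma\sqrt u}{k}+\frac{u}{k^2}+\gamma\sigma\sqrt{\frac Lk}+\frac{\gamma L}{k}\right\}.
\]
The next two theorems show that $\cR(p)$ is the optimal error, locally at every $p$.

\begin{theorem}\label{thm:upper}
For all $\gamma<1/2$ and $\delta\le1/5$ there is an estimator, possibly inefficient, such that for every $p$ we have $|\hat p-p|\le C\cR(p)$ with probability at least $1-\delta$. The constant $C$ is universal.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $\gamma<1/2$, $\delta\le1/5$ and $p\in[0,1]$ there is $p'$ with $|p'-p|=\cR(p)/100$ and $\cR(p')\le2\cR(p)$ such that the following holds. Under at least one of the parameters $p$ and $p'$, with a suitable adversary, any given estimator errs by at least $\cR(p)/200$ with probability greater than $\delta$.
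\end{theorem}

In particular, Theorem~\ref{thm:main} is optimal up to a constant whenever $\gamma$ is bounded away from $1/2$.

\subsubsection{A Computational Lower Bound}

Suppose that $p\in(0,1)$ is constant and $\ve\ge n^{-1/2}$ is small. Theorem~\ref{thm:main} then gives error $O(1/(\ve\sqrt n))$, while the minimax error is $\tilde O(1/\sqrt{\ve n})$. The planted clique conjecture asserts that, for every fixed $c>0$, no randomized polynomial-time test with vanishing error detects a clique of size $O(N^{1/2-c})$ planted in $G(N,1/2)$. Under this conjecture, the efficient rate cannot be improved by any power of $n$.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1/2]$ and $\beta\in(0,1/2)$. Suppose that a polynomial-time estimator, given $\gamma$, has error at most $n^{-\beta}/(\ve\sqrt n)$ with probability at least $1-n^{-2}$ whenever $n$ is large, $p\in[1/2,3/4]$ and $n^{-\alpha}/4\le\ve\le n^{-\alpha}$. Then the planted clique conjecture is false.
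\end{theorem}

We do not determine the best efficient rate when $\sigma$ and $\ve$ both tend to zero.

\subsection{Techniques}

\noindent\textbf{Upper bound techniques.}
The algorithms of~\cite{AJKSZ,CDHT} output the edge density of a cleaned graph. The $\gamma n$ most extreme degrees of a random graph lie about $\sqrt{\ln(1/\gamma)}$ standard deviations from the mean, and their error bounds inherit this factor. We use a statistic on which no node has much influence.

Consider a game on a symmetric matrix. Two players may each delete nodes, paying $\lambda$ per node. One wants the sum of the surviving entries to be large, and the other wants it to be small. Either player can neutralize a changed node by deleting it, so one node moves the value by at most $2\lambda$, \emph{on every input}. In a convex version of the game, the minimax theorem shows that negating the matrix negates the value.

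To test a guess $q$, we play this game on the difference between the observed graph and a simulated sample from $G(n,q)$. If $q=p$ and nothing is corrupted, the difference has a symmetric law, so the expected value is exactly zero. We find the change of sign by bisection.

\medskip\noindent\textbf{Stage 1: A coarse bound.}
We take $\lambda$ of order $1+\sqrt{nq(1-q)}$, the standard deviation of a degree plus one. When $q$ is far from $p$, Grothendieck's inequality shows that one player wins by more than the adversary can offset.

\medskip\noindent\textbf{Stage 2: A fine bound.}
When $q$ is near $p$, both players keep most nodes. We make the deletion cost quadratic, so that changing a single edge barely moves their strategies. Russo's formula then shows that the expected value has slope of order $n^2$ in $q$. The adversary shifts the value by at most $2\gamma\lambda n$, and hence shifts the estimate by $O(\gamma\lambda/n)$.

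\medskip\noindent\textbf{Lower bound techniques.}
Two parameters are confusable if their graphs can be coupled to share an induced subgraph on $k$ nodes. We grow such a subgraph greedily. For Theorem~\ref{thm:hard}, a random sparse linear map turns a planted clique into a larger and fainter dense subgraph. The unwanted edges this creates can be attributed to the adversary.

\subsection{Related Work}

The model is due to~\cite{AJKSZ}, who also proved a lower bound of order $\sigma/n+\gamma\sigma/\sqrt n+\gamma/n$ against an oblivious adversary. Theorem~\ref{thm:lower} adds the dependence on $\ve$ and $\delta$, for the omniscient adversary. Chen, Ding, Hua, and Steurer~\cite{CDHS} gave private and robust estimators that handle sparse graphs. Their work and~\cite{CDHT} use sum-of-squares programs with variables that select nodes, and our strategy set is a relaxation of this kind. Cho, Luo, and Gao~\cite{CLG} found the local minimax rate for contaminated independent binomial samples, and studied confidence intervals in the graph model.

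As noted in~\cite{CDHT}, there is evidence that a factor $\sqrt{\ln(1/\gamma)}$ is computationally unavoidable in high-dimensional Gaussian mean estimation~\cite{DKS}. Theorem~\ref{thm:main} shows that the graph problem behaves differently.

Several of our ingredients are borrowed. Statistics with bounded node sensitivity are a standard tool in node privacy~\cite{KNRS,SU}. Comparing data with a simulation is the method of simulated moments~\cite{McF}. The use of Grothendieck's inequality on sparse random graphs follows Gu\'edon and Vershynin~\cite{GV}. Our reduction uses the Gaussianization step of~\cite{MW,BBH}, and adapts the rotations with which Brennan and Bresler~\cite{BB} and Bresler and Jiang~\cite{BJ} proved hardness for semirandom recovery and for refutation of dense subgraphs.

\section{Notation and Preliminaries}

\paragraph{Notation.}
Let $\tilde A$ and $A$ be the adjacency matrices before and after corruption. They agree on $F\times F$, where $F=[n]\setminus B$. We write $\one$ and $J$ for the all-ones vector and matrix, $\circ$ for the entrywise product, $\ip{\cdot}{\cdot}$ for the entrywise inner product, and $\|\cdot\|$ for the Euclidean or spectral norm. The matrix $M_{S\times S}$ is $M$ with all entries outside $S\times S$ set to zero. For $i\neq j$, the matrix $E_{ij}$ has ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. Implicit constants are universal.

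Let $b(q)=\sqrt{1+nq(1-q)}$. Then $|b(q)^2-b(r)^2|\le n|q-r|$, and therefore
\begin{equation}\label{eq:b}
n|q-r|\le a\max\{b(q),b(r)\}\quad\Longrightarrow\quad|b(q)-b(r)|\le a.
\end{equation}

\paragraph{Relaxed node sets.}
We denote the diagonals of matrices $X,Y,Z$ by $x,y,z$. Let
\[
\cK=\{X\in\mathbb R^{n\times n}\text{ symmetric}:\ X_{ij}\ge0\text{ for all }i,j,\ \ X\succeq xx^\top\}.
\]
This compact convex set contains $J_{S\times S}$ for every $S\subseteq[n]$.

\begin{lemma}\label{lem:K}
Let $X,Y\in\cK$. The entries of $X$ lie in $[0,1]$, and $\ip JX\ge(\tr X)^2$. Both $X\circ Y$ and $X_{S\times S}$ belong to $\cK$. If $x_i,x_j\ge0.8$, then $X_{ij}\ge0.48$.
\end{lemma}
\begin{proof}
The matrix $X-xx^\top$ is positive semidefinite. Its diagonal gives $x_i\in[0,1]$, so $X_{ij}\le\sqrt{x_ix_j}\le1$. Its quadratic form at $\one$ gives $\ip JX\ge(\tr X)^2$. Its $2\times2$ minors give $X_{ij}\ge x_ix_j-\sqrt{x_i(1-x_i)x_j(1-x_j)}$, which is at least $0.64-0.16$ when $x_i,x_j\ge0.8$. The Schur product theorem gives $X\circ Y\succeq xx^\top\circ yy^\top$, so $X\circ Y\in\cK$. Finally, $X_{S\times S}=X\circ J_{S\times S}$.
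\end{proof}

\section{An Algorithm for Robust Estimation}

We first state the regularity condition that we need from random graphs and introduce the game. We then give the algorithm, prove the coarse and fine bounds, and combine them into Theorem~\ref{thm:main}.

\subsection{Regularity Conditions}

\begin{definition}
An adjacency matrix $H$ satisfies \emph{$r$-regularity} if
\[
|\ip{H-rJ}{Z}|\le C_0\,(b(r)\tr Z+n)\qquad\text{for all }Z\in\cK.
\]
\end{definition}

\begin{lemma}\label{lem:reg}
For a suitable universal integer $C_0\ge1$ and every $r\in[0,1]$, a sample from $G(n,r)$ satisfies $r$-regularity with probability at least $1-e^{-5n}$.
\end{lemma}

The proof is a net argument and appears in Appendix~\ref{app:reg}.

\subsection{A Node Deletion Game}

For a symmetric matrix $M$ and $\lambda>0$, define
\[
\Phi_M(X,Y)=\ip{M}{X\circ Y}-\lambda\|\one-x\|^2+\lambda\|\one-y\|^2,\qquad
V_\lambda(M)=\max_{X\in\cK}\min_{Y\in\cK}\Phi_M(X,Y).
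\]
The payoff is continuous, concave in $X$ and convex in $Y$. By the minimax theorem it has a saddle point, and the maximum and minimum may be exchanged.

\begin{lemma}\label{lem:game}
For all symmetric matrices $M,M'$:
\begin{enumerate}
\item $V_\lambda(-M)=-V_\lambda(M)$.
\item $V_\lambda$ is nondecreasing in the entries, and $|V_\lambda(M)-V_\lambda(M')|\le\sum_{i,j}|M_{ij}-M'_{ij}|$.
\item If $M$ and $M'$ agree on $S\times S$, then $|V_\lambda(M)-V_\lambda(M')|\le2\lambda(n-|S|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from $\Phi_{-M}(X,Y)=-\Phi_M(Y,X)$ and the minimax theorem. Item 2 holds because the entries of $X\circ Y$ lie in $[0,1]$.

For item 3, let $X$ be optimal for $M$. Every $Y\in\cK$ satisfies $\ip{M'}{X_{S\times S}\circ Y}=\ip{M}{X\circ Y_{S\times S}}$. Each node contributes between $0$ and $\lambda$ to each of the two penalties, so
\[
\Phi_{M'}(X_{S\times S},Y)\ge\Phi_M(X,Y_{S\times S})-2\lambda(n-|S|)\ge V_\lambda(M)-2\lambda(n-|S|).
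\]
Minimize over $Y$, and then exchange the roles of $M$ and $M'$.
\end{proof}

Although no node has much influence on the value, the next lemma shows that a constant fraction of the pairs each have a constant influence.

\begin{lemma}\label{lem:active}
Suppose $\lambda\ge100$ and $|\ip MZ|\le\lambda n/800$ for all $Z\in\cK$. Then there is a set $T$ of at least $n/2$ nodes such that for all distinct $i,j\in T$,
\[
V_\lambda(M+E_{ij})\ge V_\lambda(M)+\tfrac13\qquad\text{and}\qquad V_\lambda(M-E_{ij})\le V_\lambda(M)-\tfrac13.
\]
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a saddle point, and let $T=\{i:x_i\ge0.9,\ y_i\ge0.9\}$. From $\Phi_M(X,Y)\le\Phi_M(X,J)$ we get $\|\one-y\|^2\le n/400$. Hence at most $n/4$ coordinates of $y$ are below $0.9$. The same holds for $x$, so $|T|\ge n/2$.

The function $\Phi_M(X,\cdot)$ is an affine function plus $\lambda\|\one-y\|^2$, and $Y$ minimizes it on the convex set $\cK$. Thus every $Y'\in\cK$ satisfies $\Phi_M(X,Y')\ge V_\lambda(M)+\lambda\|y'-y\|^2$, and so
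\[
\Phi_{M+E_{ij}}(X,Y')\ge V_\lambda(M)+\lambda\|y'-y\|^2+2X_{ij}Y'_{ij}.
\]
Both added terms are nonnegative. If $\min\{y'_i,y'_j\}<0.8$, the first is at least $\lambda/100$. Otherwise, by Lemma~\ref{lem:K}, the second is at least $2(0.48)^2>1/3$. This proves the first inequality. The second is the first applied to $-M$, whose saddle point $(Y,X)$ defines the same set $T$.
\end{proof}

\subsection{The Algorithm and a Coarse Bound}

Draw independent uniform variables $U_{ij}\in(0,1)$ for $i<j$. Let $R_q$ be the adjacency matrix of the graph with edges $\{ij:U_{ij}\le q\}$. It has law $G(n,q)$ and is nondecreasing in $q$. Set
\[
\Lambda=15000\,C_0,\qquad\lambda(q)=\Lambda\lceil b(q)\rceil\in[\Lambda b(q),2\Lambda b(q)].
\]

\begin{algorithm}[ht]
\caption{Estimating $p$ against a simulated graph}\label{alg}
\begin{algorithmic}
\Require adjacency matrix $A$
\State Draw the variables $U_{ij}$, and set $\cI\gets[0,1]$
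\For{$\lceil2\log_2n\rceil$ steps}
\State $q\gets$ the midpoint of $\cI$
\State $v\gets V_{\lambda(q)}(A-R_q)$, computed to additive error $1$
\State $\cI\gets$ the right half of $\cI$ if $v>0$, and the left half otherwise
\EndFor
\State \Return the left endpoint $\hat p$ of $\cI$
\end{algorithmic}
\end{algorithm}

The possible midpoints form a fixed set $\cQ$ of fewer than $2n^2$ points. We call a step at $q\ne p$ \emph{correct} if it moves toward $p$. Define
\[
W_\lambda(q)=\sgn(p-q)\,V_\lambda(\tilde A-R_q),
\]
which does not involve the adversary. By item 3 of Lemma~\ref{lem:game}, a step at $q$ is correct whenever
\begin{equation}\label{eq:correct}
W_{\lambda(q)}(q)>2\gamma\lambda(q)n+1.
\end{equation}
We only need to check this at points with $|q-p|\le2\min\{q,1-q\}$, which we call \emph{eligible}.

\begin{lemma}\label{lem:bisect}
Let $\Delta\ge n^{-2}$. If all steps at eligible points $q$ with $|q-p|\ge\Delta$ are correct, then $|\hat p-p|\le3\Delta$.
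\end{lemma}
\begin{proof}
Initially $\operatorname{dist}(p,\cI)<\Delta$. We claim that a step preserves this inequality as long as $|\cI|\ge2\Delta$. The midpoint satisfies $|q-p|<\Delta+|\cI|/2\le|\cI|\le2\min\{q,1-q\}$, so it is eligible. If $|q-p|<\Delta$, either half will do. Otherwise the step is correct, and it keeps the point of $\cI$ closest to $p$.

The final interval has length at most $n^{-2}$. The first interval shorter than $2\Delta$ contains $\hat p$, and all its points are within $3\Delta$ of $p$.
\end{proof}

Let $\cE$ be the event that $\tilde A$ satisfies $p$-regularity and $R_q$ satisfies $q$-regularity for every $q\in\cQ$. By Lemma~\ref{lem:reg}, $\Pr[\cE^c]\le2n^2e^{-5n}\le e^{-n}/2$.

\begin{lemma}\label{lem:coarse}
On $\cE$, an eligible $q\in\cQ$ satisfies~\eqref{eq:correct} in each of the following cases:
\begin{enumerate}
\item $n|q-p|\ge5\lambda(q)/\ve$;
\item $n|q-p|\ge40C_0b(q)$ and $\gamma\le1/(4\Lambda)$.
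\end{enumerate}
\end{lemma}
\begin{proof}
Write $t=|q-p|$, $b=b(q)$ and $\lambda=\lambda(q)$. Eligibility gives $t\le4q(1-q)$, and hence
\begin{equation}\label{eq:elig}
nt\le4b^2\qquad\text{and}\qquad b(p)\le\sqrt{b^2+nt}\le3b.
\end{equation}
Let $M=\sgn(p-q)(\tilde A-R_q)$, so that $W_\lambda(q)=V_\lambda(M)$. Take $Y\in\cK$ with trace $s$. Regularity and Lemma~\ref{lem:K} give $\ip MY\ge ts^2-4C_0(bs+n)$, and Cauchy-Schwarz gives $\|\one-y\|^2\ge(n-s)^2/n$. Playing $X=J$ therefore shows
\begin{equation}\label{eq:far}
W_\lambda(q)\ge\min_{0\le s\le n}\Big\{ts^2+\frac{\lambda(n-s)^2}{n}-4C_0(bs+n)\Big\}.
\end{equation}

In the first case, we use $(n-s)^2/n\ge n-2s$ and $4C_0b\le\lambda$ to obtain
\[
W_\lambda(q)\ge\lambda n-4C_0n-\frac{9\lambda^2}{4t}\ge\lambda n-4C_0n-\frac{9}{20}\ve\lambda n.
\]
By~\eqref{eq:elig}, $4b^2\ge5\Lambda b/\ve$. Hence $\ve\lambda\ge\ve b\ge\Lambda$, which gives $4C_0n+1<\ve\lambda n/2$. It follows that $W_\lambda(q)>(1-\ve)\lambda n+1$, and this is~\eqref{eq:correct}.

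In the second case, one of $s$ and $n-s$ is at least $n/2$, so~\eqref{eq:far} gives
\[
W_\lambda(q)\ge\tfrac n4\min\{nt,\lambda\}-8C_0bn\ge2C_0bn>bn+1\ge2\gamma\lambda n+1.\qedhere
\]
\end{proof}

An eligible point not covered by the first case has $n|q-p|<10\Lambda b(q)/\ve$. By~\eqref{eq:b}, it then has $b(q)\le b(p)+10\Lambda/\ve$. Lemma~\ref{lem:bisect} now yields the coarse bound: on $\cE$,
\begin{equation}\label{eq:coarse}
|\hat p-p|\le\frac{30\Lambda b(p)}{\ve n}+\frac{300\Lambda^2}{\ve^2n}.
\end{equation}

\subsection{A Fine Bound}

The next lemma controls the value at scales that may be much smaller than $1/n$.

\begin{lemma}\label{lem:fine}
Fix $\lambda\ge5000C_0b(p)$, $h>0$ and $0<\Delta\le b(p)/n$. With probability at least $1-4e^{-h}$, all $q\in[0,1]$ with $|q-p|\ge\Delta$ satisfy
\[
W_\lambda(q)\ge\frac{n^2\Delta}{200}-3n\sigma\sqrt h-202h.
\]
\end{lemma}
\begin{proof}
Let $g(q)=\E V_\lambda(\tilde A-R_q)$. The matrices $\tilde A$ and $R_p$ are independent and identically distributed, and $V_\lambda$ is odd. Thus $g(p)=0$.

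Let $D_{ij}$ be the value of $V_\lambda(\tilde A-R_q)$ with the edge $ij$ forced out of $R_q$, minus its value with that edge forced in. Monotonicity gives $D_{ij}\ge0$. Differentiating the polynomial $g$ gives Russo's formula,
\[
-g'(q)=\E\sum_{i<j}D_{ij}.
\]
Suppose $n|q-p|\le b(p)$, so that $b(q)\le2b(p)$ by~\eqref{eq:b}. With probability at least $1/2$, both $\tilde A$ and $R_q$ satisfy regularity. In that case $M=\tilde A-R_q$ satisfies, for all $Z\in\cK$,
\[
|\ip MZ|\le n^2|q-p|+C_0(3b(p)+2)n\le6C_0b(p)n\le\lambda n/800.
\]
Each $D_{ij}$ equals either $V_\lambda(M+E_{ij})-V_\lambda(M)$ or $V_\lambda(M)-V_\lambda(M-E_{ij})$. By Lemma~\ref{lem:active}, at least $n(n-2)/8\ge n^2/16$ of them are at least $1/3$. Hence $-g'(q)\ge n^2/100$ throughout this range of $q$.

Now let $q$ be one of the points $p\pm\Delta$ that lie in $[0,1]$. Integrating from $p$ gives $\E W_\lambda(q)\ge n^2\Delta/100$. Flipping one edge of $\tilde A$ or of $R_q$ changes $W_\lambda(q)$ by at most $2$, and $q(1-q)\le\sigma^2+\Delta$. We apply Lemma~\ref{lem:bern} with $v\le2n^2(2\sigma^2+\Delta)$. With probability at least $1-2e^{-h}$, the deviation of $W_\lambda(q)$ from its mean is at most
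\[
2n\sqrt{(2\sigma^2+\Delta)h}+2h\le3n\sigma\sqrt h+\frac{n^2\Delta}{200}+202h.
\]
This proves the bound at $p\pm\Delta$. It extends to points farther from $p$ because $V_\lambda(\tilde A-R_q)$ is nonincreasing in $q$.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Pr[\cE^c]\le\delta/2$. For a large universal constant $C_1\ge4\Lambda$, set
\[
\Delta=C_1\left(\frac{\sigma\sqrt u}{n}+\frac u{n^2}+\frac{\gamma b(p)}{n}\right)\ge n^{-2}.
\]
Since $b(p)\le1+\sigma\sqrt n$, it suffices to prove error $O(\Delta)$ when $\gamma<1/4$, and~\eqref{eq:coarse} already proves the theorem when $\gamma\ge1/4$. If $\gamma<1/4$ and $n\Delta>b(p)$, then~\eqref{eq:coarse} is $O(b(p)/n)=O(\Delta)$. We may therefore assume $n\Delta\le b(p)$, which forces $\gamma\le1/(4\Lambda)$.

On $\cE$, the second case of Lemma~\ref{lem:coarse} handles all eligible $q\in\cQ$ with $n|q-p|\ge40C_0b(q)$. By~\eqref{eq:b} and~\eqref{eq:elig}, the other eligible points have $|b(q)-b(p)|\le40C_0$ and $b(q)\ge b(p)/3$. Their values $\lambda(q)$ thus lie in a deterministic set $\mathcal L$ of at most $m=80C_0+2$ numbers, each satisfying
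\[
5000C_0b(p)\le\lambda\le42C_0\Lambda b(p).
\]
Apply Lemma~\ref{lem:fine} to each $\lambda\in\mathcal L$, with $h=u+\ln(8m)=O(u)$. The total failure probability is at most $\delta/2$. For large enough $C_1$, the lower bound in that lemma exceeds $2\gamma\lambda n+1$ for every $\lambda\in\mathcal L$. So with probability at least $1-\delta$, condition~\eqref{eq:correct} holds at all eligible $q\in\cQ$ with $|q-p|\ge\Delta$. Lemma~\ref{lem:bisect} gives $|\hat p-p|\le3\Delta$.

It remains to bound the running time. Only $O(\log n)$ bits of each $U_{ij}$ are used. Membership in $\cK$ can be tested efficiently. In the Frobenius norm, $\cK$ lies in a ball of radius $n$, and it contains the ball of radius $1/(12\sqrt n)$ about $(J+I)/4$, a point at which $X-xx^\top=I/4$. The ellipsoid method~\cite[Section 4.3]{GLS} minimizes a convex function, given by an approximate evaluation oracle, over such a body in polynomial time. We use it once to evaluate $\min_Y\Phi_M(X,Y)$, and again to maximize this concave function of $X$. Both objectives have polynomially bounded Lipschitz constants near $\cK$, so additive error $1$ is reached in polynomial time.
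\end{proof}

\section{Two Further Estimators}

\subsection{An Inefficient Estimator for Large \texorpdfstring{$\gamma$}{gamma}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\gamma\le1/4$ and $u\le n$, Theorem~\ref{thm:main} suffices. If $k=1$, then $\cR(p)=1$ and there is nothing to prove. Assume that neither case holds.

For a set $K$ of $k$ nodes, let $p_K$ be its edge density in the observed graph. Define the \emph{spread} of a set $S$ as the maximum of $p_K-p_{K'}$ over its $k$-subsets $K,K'$. The estimator chooses a set $S$ of size $(1-\gamma)n$ with the least spread, and returns $p_K$ for any $k$-subset $K$ of $S$.

There are at most $e^{kL}$ sets of size $k$. By Lemma~\ref{lem:bern} and a union bound, with probability at least $1-\delta$ all of them have density in $G$ within
\[
\Delta_0=O\left(\frac{\sigma\sqrt{kL+u}}{k}+\frac{kL+u}{k^2}\right)
\]
of $p$. Then $F$ has spread at most $2\Delta_0$, and hence so does $S$. Since $|S\cap F|\ge k$, some $k$-subset of $S$ has density within $\Delta_0$ of $p$. The error is therefore at most $\min\{1,3\Delta_0\}$. This is $O(\cR(p))$, because either $\gamma>1/4$ or $u>n\ge kL$.
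\end{proof}

\subsection{A Faster Algorithm}

Let $\bar b(q)=\sqrt{\ln n+nq(1-q)}$, which also satisfies~\eqref{eq:b}. We use two published results.
\begin{itemize}
\item For $\gamma\in[1/n,1/60]$, the coarse spectral algorithm of~\cite[Sections 4.1 and 4.3]{AJKSZ} runs in time $\tilde O(\gamma n^3)$. With probability at least $1-5n^{-2}$, it returns a set $S$ and a number $p_0\in[0,1]$ such that $|S|\ge(1-9\gamma)n$, and both $\|(A-p_0J)_{S\times S}\|$ and $n|p_0-p|$ are $O(\bar b(p))$.
\item A sample $H$ from $G(n,r)$ satisfies $\|H-rJ\|=O(\bar b(r))$ with probability at least $1-n^{-4}$~\cite[Remark 3.13]{BvH}.
\end{itemize}
We replace the trimming stage of~\cite{AJKSZ} by a game on vectors $x,y\in[0,1]^n$:
\begin{gather*}
\phi_M(x,y)=(x\circ y)^\top M(x\circ y)-\lambda\|\one-x\|^2+\lambda\|\one-y\|^2,\\
V'_\lambda(M)=\tfrac12\big(\max_x\min_y\phi_M(x,y)+\min_y\max_x\phi_M(x,y)\big).
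\end{gather*}

\begin{lemma}\label{lem:vector}
Lemma~\ref{lem:game} holds for $V'_\lambda$. Lemma~\ref{lem:fine} holds for $V'_\lambda$ under the hypotheses $\lambda\ge C_2\bar b(p)$ and $0<\Delta\le\bar b(p)/n$, for a universal constant $C_2$. If $\|M\|\le\lambda/2$ and $\lambda\le\mathrm{poly}(n)$, then $V'_\lambda(M)$ can be computed to additive error $1$ with $O(\log n)$ matrix-vector products.
\end{lemma}
\begin{proof}
Since $\min\max\phi_M=-\max\min\phi_{-M}$, the function $V'_\lambda$ is odd. The proofs of items 2 and 3 of Lemma~\ref{lem:game} did not use the minimax theorem. They apply to $\max\min\phi_M$ and to $\max\min\phi_{-M}$, with restrictions of vectors in place of restrictions of matrices.

If $\|M\|\le\lambda/2$, then $\phi_M$ is concave in $x$, and its quadratic part in $y$ is at least $\frac\lambda2\|y\|^2$. So it has a saddle point $(x,y)$, and $\phi_M(x,y')\ge V'_\lambda(M)+\frac\lambda2\|y'-y\|^2$ for all $y'$. Suppose further that $\|M\|\le\lambda/800$ and $\lambda\ge100$. The proof of Lemma~\ref{lem:active} then applies, with the two lower bounds $\lambda/200$ and $2(0.8)^4$, both larger than $1/3$. It gives $V'_\lambda(M+E_{ij})\ge\max\min\phi_{M+E_{ij}}\ge V'_\lambda(M)+1/3$, and the second inequality follows by oddness. When $n|q-p|\le\bar b(p)$, we have $\|\tilde A-R_q\|=O(\bar b(p))$ with probability at least $1/2$. Using this in place of regularity, the proof of Lemma~\ref{lem:fine} is unchanged.

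For the last claim, the coordinatewise map $w\mapsto(\one-|Mw|/\lambda)_+$ is a contraction of $[0,1]^n$ with ratio $1/2$. Let $w$ be its fixed point and let $d=Mw$. Put $(x_i,y_i)=(1,w_i)$ if $d_i\ge0$, and $(x_i,y_i)=(w_i,1)$ otherwise. At this point,
\[
\partial_{x_i}\phi_M=2y_id_i+2\lambda(1-x_i),\qquad\partial_{y_i}\phi_M=2x_id_i-2\lambda(1-y_i).
\]
If $d_i\ge0$, the first derivative is nonnegative with $x_i=1$, and the second is either zero, or positive with $y_i=0$. The case $d_i<0$ is symmetric. So $(x,y)$ is a saddle point, and substitution gives
\[
V'_\lambda(M)=\sum_i\sgn(d_i)\min\{|d_i|,\lambda\}.
\]
Iterating the contraction $O(\log n)$ times approximates this sum to within $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Compute $S$ and $p_0$, and suppose that their guarantees hold. By~\eqref{eq:b}, $|\bar b(p_0)-\bar b(p)|=O(1)$. Hence, for a suitable constant $C_3$, the interval $\cI_0=\{q\in[0,1]:n|q-p_0|\le C_3\bar b(p_0)\}$ contains $p$. Let $\lambda=\Lambda'\lceil\bar b(p_0)\rceil$ for a large constant $\Lambda'$. This number lies in a deterministic set of $O(1)$ values, all between $C_2\bar b(p)$ and $O(\bar b(p))$.

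Run the bisection of Algorithm~\ref{alg} from $\cI_0$, using the statistic $V'_\lambda(M_q)$ with $M_q=(A-R_q)_{S\times S}$. Given $p_0$, there are fewer than $2n^2$ possible midpoints. With probability at least $1-2n^{-2}$, all of them have $\|R_q-qJ\|=O(\bar b(p))$, and hence $\|M_q\|\le\lambda/2$. The bisection then takes time $\tilde O(n^2)$.

Define $\Delta$ as in the proof of Theorem~\ref{thm:main}, with $\bar b$ in place of $b$. If $n\Delta>\bar b(p)$, every point of $\cI_0$ is within $O(\Delta)$ of $p$. Otherwise, note that $M_q$ agrees with $\tilde A-R_q$ on the nodes of $S\cap F$, so their values differ by at most $20\gamma\lambda n$. Apply the fine bound of Lemma~\ref{lem:vector} to each possible $\lambda$, with $h=u+O(1)$. For large $C_1$, with probability at least $1-\delta$, every step with $|q-p|\ge\Delta$ is correct. The error is then at most $\Delta+n^{-2}$.
\end{proof}

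\section{Lower Bounds for Parameter Estimation}

\subsection{The Information-theoretic Bound}

\begin{lemma}\label{lem:confuse}
Suppose that $G\sim G(n,p)$ and $G'\sim G(n,p')$ can be coupled so that, with probability greater than $2\delta$, they induce the same graph on some set of $k$ nodes. Then there are adversaries against which every estimator errs by at least $|p-p'|/2$ with probability greater than $\delta$, under $p$ or under $p'$.
\end{lemma}
\begin{proof}
When such a set $K$ exists, split its complement by a fixed rule into sets $B$ and $B'$ of size $\gamma n$. Let $H$ agree with $G$ on $K\cup B'$ and with $G'$ on $K\cup B$, and have no edges between $B$ and $B'$. Then $H$ is a corruption of $G$ at $B$, and also of $G'$ at $B'$. Each adversary samples the other graph from its conditional law, and outputs $H$ when $K$ exists. On that event the estimator errs by at least $|p-p'|/2$ for one of the parameters, so the two failure probabilities sum to more than $2\delta$.
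\end{proof}

\begin{lemma}\label{lem:greedy}
If $\tv(\Ber(p)^{\otimes k},\Ber(p')^{\otimes k})\le2\gamma$, then there is a coupling under which $G$ and $G'$ induce the same graph on some $k$ nodes with probability at least $1/2$.
\end{lemma}
\begin{proof}
Reveal the nodes in order, maintaining a set $K$ that is initially empty. While $|K|<k$, draw the edges from the new node to $K$ in the two graphs from a maximal coupling, and add the node to $K$ if they agree. Draw all other edges independently. Both graphs have the correct law, and they always agree on $K$.

Given the past, each attempt succeeds with probability at least $1-2\gamma=k/n$. So $K$ reaches size $k$ with probability at least $\Pr[\mathrm{Bin}(n,k/n)\ge k]$. This is at least $1/2$, because an integer mean of a binomial law is also its median~\cite{KB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By taking complements, assume $p\le1/2$. Let $c=1/100$, $t=c\cR(p)$ and $p'=p+t$. Let $D$ be the Kullback-Leibler divergence of $\Ber(p)$ from $\Ber(p')$. Bounding it by the $\chi^2$-divergence gives $D\le4t^2/(p+t)$. Considering $p\ge a$ and $p<a$ separately, we find that for $c'\le1/2$,
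\begin{equation}\label{eq:kl}
t\le c'(\sqrt{pa}+a)\quad\Longrightarrow\quad D\le8c'a.
\end{equation}
Write $\tau_j=\tv(\Ber(p)^{\otimes j},\Ber(p')^{\otimes j})$. We use the trivial bound $\tau_j\le jt$, Pinsker's inequality $\tau_j\le\sqrt{jD/2}$, and the Bretagnolle-Huber inequality $1-\tau_j\ge\frac12e^{-jD}$~\cite[Section 2.4]{Tsy}. By the definition of $\cR(p)$, one of the following two cases holds.

\emph{Case 1: $t\le2c(\sqrt{pu}/k+u/k^2)$.} By~\eqref{eq:kl}, $\binom k2D\le0.08u$. A maximal coupling of the graphs induced on $[k]$ makes them agree with probability at least $\frac12\delta^{0.08}$. This exceeds $2\delta$ for $\delta\le1/5$, so Lemma~\ref{lem:confuse} applies.

\emph{Case 2: $t\le2c\gamma(\sqrt{pL/k}+L/k)$.} By Lemmas~\ref{lem:confuse} and~\ref{lem:greedy}, it is enough to show $\tau_k\le2\gamma$. If $\ve\le1/4$, then~\eqref{eq:kl} gives $kD\le0.08L$, and so
\[
1-\tau_k\ge\tfrac12(\ve/e)^{0.08}\ge\ve=1-2\gamma.
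\]
If $\ve>1/4$, then $L<3$, and either $t\le12c\gamma/k$ or $t\le4c\gamma\sqrt{3p/k}$. In the first situation the trivial bound suffices. In the second, $kD\le192c^2\gamma^2$ and Pinsker's inequality suffices.

Finally, we compare $\cR(p')$ with $\cR(p)$, and may assume $\cR(p)<1$. The coefficient of $\sigma$ in $\cR(p)$ has square at most $2(u/k^2+\gamma L/k)\le2\cR(p)$. Passing from $p$ to $p'$ increases $\sigma$ by at most $\sqrt t$. Hence $\cR(p')\le(1+\sqrt{2c})\cR(p)$.
\end{proof}

\subsection{A Reduction from Planted Clique}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The input is a sample from $G(N+1,1/2)$, possibly with a planted clique of size $\kappa+1$, where $\kappa=\lceil N^{(1-\beta)/2}\rceil$. Set $k=\lceil N^{1-\alpha}\rceil$, $n=2N-k$ and $\gamma n=N-k$. Then $\ve=k/n$ lies in the required range for large $N$. Define
\[
\mu=\frac1{\ln N},\qquad\rho=\frac{8\ve}{\kappa},\qquad\theta=\frac1{\sqrt{N\rho}\,\ln N},\qquad p'=\Pr[\mathcal N(\mu\theta^2,1)>0].
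\]
We have $N\rho=\Omega(N^{\beta/2})$. The gap $p'-1/2$ has order $\mu\theta^2=\kappa/(8\ve N\ln^3N)$. It tends to zero, and it is $\omega(n^{-\beta}/(\ve\sqrt n))$.

Draw an $N\times N$ matrix $P$ with independent entries, equal to $\theta$ or $-\theta$ with probability $\rho/2$ each, and to zero otherwise. By the matrix Bernstein inequality~\cite{Tro}, with probability $1-o(1)$ we have $\|P\|=O(\theta\sqrt{N\rho\ln N}+\theta\ln N)\le1$. Assume that this holds. For each node $v$ of the input, perform the following steps. We analyze them in the null case, where we put $\Gamma=\emptyset$, and in the case that $v$ belongs to the clique, where $\Gamma$ denotes the rest of the clique.

\begin{enumerate}
\item Delete $v$ from the adjacency matrix, and write the indicator of the edge $vi$ in position $(i,i)$. The entries on and above the diagonal are now independent fair bits, except that those in $\Gamma\times\Gamma$ equal one.

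\item Let $\varphi$ be the standard normal density. Preserving symmetry, replace each one by a sample from $\mathcal N(\mu,1)$, and each zero by a sample from the density proportional to $(2\varphi(z)-\varphi(z-\mu))_+$. The expression in parentheses is nonnegative for $z\le(\ln2)\ln N$. So a fair bit is mapped to within total variation $e^{-\Omega(\ln^2N)}$ of $\mathcal N(0,1)$. Add independent standard normals to the diagonal. Up to total variation $N^{-\omega(1)}$, the result is $\Xi=\Xi_0+\mu\one_\Gamma\one_\Gamma^\top$. Here $\Xi_0$ is a centered symmetric Gaussian matrix with $\Var\ip{T}{\Xi_0}=2\|T\|_F^2$ for all symmetric $T$.

\item Since $\|P^\top TP\|_F\le\|T\|_F$, the entries of $P\Xi P^\top$ above the diagonal have covariance matrix at most the identity. Add independent centered Gaussian noise that brings it to exactly the identity, and join $i$ and $j$ when their entry is positive. Given $P$ and $\Gamma$, the edges are independent, with probabilities $\Pr[\mathcal N(\mu a_ia_j,1)>0]$, where $a=P\one_\Gamma$.

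\item Add $N-k$ new nodes, and include each pair touching them independently with probability $p'$. Run the estimator on the resulting graph, which has $n$ nodes.
\end{enumerate}
These steps can be implemented in polynomial time with negligible additional total variation error. We declare that a clique is present if some run returns more than $(1/2+p')/2$.

In the null case, each run sees a sample from $G(n,1/2)$ whose $\gamma n$ new nodes are corrupted. The probability of a false declaration is at most $(N+1)n^{-2}+o(1)=o(1)$.

Now let $v$ belong to the clique. Independently for each $i$, we have $a_i=\theta$ with probability at least $\frac12\kappa\rho(1-\rho)^{\kappa-1}\ge3\ve$. Since $3\ve N\ge1.5k$, with probability $1-o(1)$ there are at least $k$ such indices. Any fixed $k$ of them, together with the new nodes, induce a sample from $G(N,p')$, and only $\gamma n$ other nodes remain. The run therefore sees a $\gamma$-corrupted sample from $G(n,p')$, and the clique is detected with probability $1-o(1)$.
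\end{proof}

\appendix
\section{Concentration Inequalities}

\begin{lemma}\label{lem:bern}
Let $f$ be a function of independent Bernoulli variables $\xi_1,\dots,\xi_m$. Suppose that flipping $\xi_i$ changes $f$ by at most $c_i\le2$, and let $v=\sum_ic_i^2\Var\xi_i$. Then for all $h>0$,
\[
\Pr\big[|f-\E f|>\sqrt{2vh}+2h\big]\le2e^{-h}.
\]
\end{lemma}
\begin{proof}
The $i$th increment of the Doob martingale of $f$ is $\xi_i-\E\xi_i$ times a predictable coefficient of absolute value at most $c_i$. So the increments are bounded by $2$, and their conditional variances sum to at most $v$. Freedman's inequality~\cite{Fre} bounds each tail at $t$ by $\exp(-t^2/(2v+4t/3))$. Take $t=\sqrt{2vh}+2h$.
\end{proof}

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

Let $H$ be a sample from $G(n,r)$, and let $\bar H=H-r(J-I)$. For $s\in[n]$, consider the symmetric convex body
\[
\mathcal B_s=\{a\in[-1,1]^n:\|a\|^2\le s\}.
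\]
By the standard volume bound, it has a $1/4$-net of size at most $9^n$ in the norm whose unit ball it is. The maximum of $|a^\top\bar Ha'|$ over $a,a'\in\mathcal B_s$ is at most twice the maximum over pairs from this net.

For a fixed pair, $a^\top\bar Ha'=\sum_{i<j}(a_ia'_j+a_ja'_i)\bar H_{ij}$. The coefficients are at most $2$ in absolute value, and their squares sum to at most $2s^2$. Apply Lemma~\ref{lem:bern} with $h=11n$, and take a union bound over the nets and over $s$. With probability at least $1-2n\cdot81^ne^{-11n}\ge1-e^{-5n}$,
\begin{equation}\label{eq:net}
|a^\top\bar Ha'|\le14\,s\,b(r)+44n\qquad\text{for all }s\in[n]\text{ and }a,a'\in\mathcal B_s.
\end{equation}

Now let $Z\in\cK$ and $s=\max\{1,\lceil\tr Z\rceil\}$. Since $Z\succeq0$, we can write $Z_{ij}=\sqrt{z_iz_j}\,\ip{v_i}{v_j}$ with unit vectors $v_i$. Grothendieck's inequality (see~\cite{GV}) states that for every real matrix $M$,
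\[
\Big|\sum_{i,j}M_{ij}\ip{v_i}{v_j}\Big|\le2\max_{\xi,\xi'\in\{\pm1\}^n}\xi^\top M\xi'.
\]
Apply it to $M_{ij}=\sqrt{z_iz_j}\,\bar H_{ij}$. The vectors $(\xi_i\sqrt{z_i})_i$ belong to $\mathcal B_s$, so~\eqref{eq:net} gives $|\ip{\bar H}{Z}|\le28\,s\,b(r)+88n$. Finally, $s\le\tr Z+1$, $b(r)\le n$ and $|\ip{rI}{Z}|\le n$. The lemma follows with $C_0=117$. \qed

\end{document}
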